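\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}

\title{Denominators, Positivity and Divisibility of the Taylor Coefficients\\
of a Degenerate Third Painlev\'e Transcendent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Taylor coefficients of the odd meromorphic solution of the degenerate third Painlev\'e equation that vanishes at the origin are rational functions of the formal monodromy parameter. We prove Kitaev's conjectures on their denominators and on the positivity of their numerators. We also find the greatest common divisor of the coefficients of each numerator in closed form. This proves his divisibility conjecture and corrects his conjectural rule for the power of~$3$. The irreducibility of the numerators remains open.
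\end{abstract}

\tableofcontents

\section{Introduction}

We consider the degenerate third Painlev\'e equation
\begin{equation}\label{dp3}
u''=\frac{(u')^2}{u}-\frac{u'}{\tau}+\frac{-8u^2+2ab}{\tau}+\frac{b^2}{u},\qquad a,b\in\mathbb C,\quad b\ne0.
\end{equation}
Kitaev \cite[Theorem~2.7]{K} showed that for $a\notin\ii\mathbb Z$ it has exactly one odd meromorphic solution with $u(0)=0$, and that near the origin
\begin{equation}\label{taylor}
u(\tau)=-\frac{b\tau}{2a}\left(1+\sum_{n=1}^\infty u_{2n}(a)\left(\frac{b\tau^2}{a}\right)^n\right).
\end{equation}
For $a=\pm\ii/2$ this solution occurs in the theory of self-focusing \cite{S} and of rogue waves \cite{BLM}.

That theorem gives the coefficients $u_{2n}(a)$ only through a cubic recurrence relation with terms of both signs. Our aim is to describe them. Put
\begin{equation}\label{defs}
n_k=\left\lfloor\frac{n+1}{k+1}\right\rfloor,\qquad
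D_n(a^2)=\prod_{k=1}^n(a^2+k^2)^{n_k},\qquad
u_{2n}(a)=\frac{P_n(a^2)}{D_n(a^2)}.
\end{equation}
Conjecture~2.9 of \cite{K} asserts that $P_n$ (denoted there by $P_{m(n)}$) is a polynomial of degree $m(n)=\sum_kn_k-n$ with positive integer coefficients; a footnote adds that it is irreducible. Conjecture~6.1 asserts that the greatest common divisor $d_n$ of these coefficients is a power of $3$ times $(n+1)/\gcd(2,n+1)$. In \cite{K} the exponents $n_1$ and $n_2$ are justified, and the three highest and three lowest coefficients of $P_n$ are expressed through the $n_k$. Kitaev and Vartanian \cite{KV23a,KV23b} later studied similar questions for other solutions of equation~\eqref{dp3}. We know of no earlier proof of either conjecture.

In Section~\ref{sec:taylor} we replace the cubic recurrence relation by a quadratic one with positive weights. This proves Conjecture~2.9, apart from the footnote (Theorem~\ref{th:positive}). In Section~\ref{sec:Z} we express $u(\tau)$ through an explicit entire function, a sum over Young diagrams (Theorem~\ref{th:Z}).

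Section~\ref{sec:poles} concerns the sharpness of the exponents $n_k$. We prove the formulae for the residues proposed in \cite[Conjectures~5.7--5.9]{K}. We then show that the pole at $a^2=-k^2$ has order exactly $n_k$ whenever $n/k$ exceeds an absolute constant (Theorem~\ref{th:exact}).

In Section~\ref{sec:gcd} we prove Conjecture~6.1 together with a formula for the exponent:
\begin{equation}\label{gcd}
d_n=\frac{n+1}{\gcd(2,n+1)}\,3^{z_n},\qquad z_n=\frac{s_3(2n+2)}2-1,
\end{equation}
where $s_3$ is the sum of the ternary digits (Theorem~\ref{th:gcd}). In \cite{K} the graph of $z_n$ is described conjecturally as a ``quasiperiodic fence''. Section~\ref{sec:fence} confirms several of its predicted properties and shows that the rule for building it fails at $n=607$.

We do not prove that $P_n$ is irreducible, nor that $P_n$ and $D_n$ are always coprime. We show only that their common factor has degree $O(n)$, whereas $\deg D_n=n\ln n+O(n)$.

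Several of our tools come from earlier work. The series $h$ of Section~\ref{sec:taylor} is essentially the Hamiltonian of equation~\eqref{dp3}; for the Hamiltonian structure, the B\"acklund transformations and the Toda equation see \cite{KV04,OKSO}. Expansions of Painlev\'e tau functions over pairs of Young diagrams were proposed in \cite{GIL}, and Kitaev asked whether they could help with his conjectures. Our series is a degenerate expansion of this kind, which we derive directly. The same series is known to generate the monotone Hurwitz numbers \cite{GGN} with profile $(1^d)$; see \cite[Section~3.1]{Y}. Once Theorem~\ref{th:Z} is available, Yang's results on these numbers \cite[Theorem~1.1 and Proposition~1.2]{Y} give the bound $\lfloor n/k\rfloor$ for the order of the pole at $a^2=-k^2$, and the residue for $k=n$. A quadratic recurrence relation plays a comparable role for the classical Hurwitz numbers in \cite{DYZ}.

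\section{Expansion as $\tau\to0$}\label{sec:taylor}

Write $[x^n]f$ for the coefficient of $x^n$ in $f$, and put
\[
c=a^2,\qquad x=\frac{b\tau^2}{a},\qquad \delta=x\frac{d}{dx},\qquad y=\sum_{n\ge0}y_nx^n,\qquad y_0=1,\quad y_n=u_{2n}(a).
\]
We regard $c$ as an indeterminate and first recall some facts from \cite{K}. Equation~\eqref{dp3} becomes
\begin{equation}\label{garnier}
y\,\delta^2y-(\delta y)^2=xy^3-c(y-1),
\end{equation}
that is,
\begin{equation}\label{cubic}
(c+n^2)y_n=[x^{n-1}]y^3-\sum_{0<j<n/2}(n-2j)^2y_jy_{n-j},\qquad n\ge1.
\end{equation}
Thus $y$ is the only formal solution with $y_0=1$. Its coefficients lie in the ring $R$ obtained from $\mathbb Z[c]$ by inverting all $c+k^2$, $k\ge1$. By induction, $c^ny_n$ has a limit $f_n$ as $c\to\infty$, and $f=\sum f_nz^n$ satisfies $f=1+zf^3$. Hence
\begin{equation}\label{fuss}
\lim_{c\to\infty}c^ny_n=\frac{(3n)!}{n!\,(2n+1)!}.
\end{equation}

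Define $h=\sum_{m\ge1}h_mx^m$ by $\delta h=xy$, so that $h_{n+1}=y_n/(n+1)$.

\begin{Lemma}\label{lem:quad}
We have
\begin{equation}\label{quad}
\delta^2y+c(y-1)=3xy^2-2hy.
\end{equation}
Consequently, $2h_m\in R$ for all $m$, and
\begin{equation}\label{rec}
(c+n^2)y_n=\sum_{\substack{i+j=n-1\\ i,j\ge0}}\left(3-\frac1{i+1}-\frac1{j+1}\right)y_iy_j,\qquad n\ge1.
\end{equation}
\end{Lemma}

\begin{proof}
Let $g=3xy-(\delta^2y+c(y-1))/y\in R[[x]]$. By equation~\eqref{garnier},
\[
g=2xy-\left(\frac{\delta y}{y}\right)^2-c\left(1-\frac1y\right)^2.
\]
Differentiating and using equation~\eqref{garnier} again, we get
\[
\delta g=2xy+2x\,\delta y-2\frac{\delta y}{y}\left(xy-\frac{c(y-1)}{y^2}\right)-2c\left(1-\frac1y\right)\frac{\delta y}{y^2}=2xy.
\]
Since $g(0)=0$, we have $g=2h$. Relation~\eqref{rec} is the coefficient of $x^n$ in equation~\eqref{quad}, symmetrized in $i$ and $j$.
\end{proof}

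\begin{Theorem}\label{th:positive}
For every $n\ge1$, $P_n$ is a polynomial of degree $m(n)=\deg D_n-n$, and all its $m(n)+1$ coefficients are positive integers. Its leading coefficient is the number~\eqref{fuss}.
\end{Theorem}

\begin{proof}
Put $P_0=D_0=1$. If $i+j=n-1$, then
\[
Q_{ij}:=\frac{D_n}{(c+n^2)D_iD_j}=\prod_{k=1}^{n-1}(c+k^2)^{e_k},\qquad
e_k=\left\lfloor\frac{n+1}{k+1}\right\rfloor-\left\lfloor\frac{i+1}{k+1}\right\rfloor-\left\lfloor\frac{j+1}{k+1}\right\rfloor .
\]
Here $e_k\in\{0,1\}$, because $(i+1)+(j+1)=n+1$. Relation~\eqref{rec} reads
\[
P_n=\sum_{i+j=n-1}\left(3-\frac1{i+1}-\frac1{j+1}\right)Q_{ij}P_iP_j.
\]
The weights are at least $1$. By induction, every summand is a polynomial of degree $\deg D_n-1-i-j=m(n)$ with all coefficients positive, and so is $P_n$.

Since $P_n=D_ny_n\in R$, this polynomial is the quotient of an element of $\mathbb Z[c]$ by a monic element of $\mathbb Z[c]$. It therefore belongs to $\mathbb Z[c]$. The last assertion holds because $D_n$ is monic.
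\end{proof}

\section{Generating function $Z_N(t)$}\label{sec:Z}

Put $N=\ii a$ and $t=-Nx/2$, so that $c=-N^2$ and $\delta=t\,d/dt$. Let
\[
q_N(t)=-\frac{xy}2=\frac tN+O(t^2)\in\mathbb Q(N)[[t]].
\]
By Section~\ref{sec:taylor}, $q_N$ is the only series with this leading term that satisfies
\begin{equation}\label{qeq}
\delta^2\ln q=-2q+\frac{Nt}{q}-\frac{t^2}{q^2}.
\end{equation}

\begin{Lemma}\label{lem:toda}
The series $q_N$ satisfies the Toda equation
\begin{equation}\label{toda}
\delta^2\ln q_N=q_{N+1}-2q_N+q_{N-1},
\end{equation}
and it is the only solution of the form $t/N+O(t^2)$ in $\mathbb Q(N)[[t]]$.
\end{Lemma}

\begin{proof}
We use a B\"acklund transformation. Write $q=q_N$ and put
\begin{equation}\label{G}
G_N=\frac12\left(\delta\ln q-1-N+\frac tq\right)=O(t),\qquad \tilde q=-\frac{tG_N}{q}.
\end{equation}
Equation~\eqref{qeq} is equivalent to $\delta G_N=\tilde q-q$. The coefficient of $t$ in this identity shows that $\tilde q=t/(N+1)+O(t^2)$. As $G_N=-q\tilde q/t$, the identity also gives $\delta\ln G_N=t/\tilde q-t/q$, whence
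\begin{equation}\label{qtilde}
\delta\ln\tilde q=\frac t{\tilde q}-2G_N-N.
\end{equation}
One more differentiation yields
\[
\delta^2\ln\tilde q=\frac t{\tilde q}\left(1+N+2G_N-\frac t{\tilde q}\right)-2\tilde q+2q
=-2\tilde q+\frac{(N+1)t}{\tilde q}-\frac{t^2}{\tilde q^2}.
\]
So $\tilde q=q_{N+1}$. Replace $N$ by $N-1$ in equation~\eqref{qtilde} and combine the result with definition~\eqref{G}. This gives $\delta\ln q_N=1+G_N-G_{N-1}$, and applying $\delta$ we obtain equation~\eqref{toda}.

For uniqueness, compare the coefficients of $t^d$, $d\ge1$, in equation~\eqref{toda}. They express $d^2N\,[t^{d+1}]q_N$ through the coefficients of $t,\dots,t^d$ and their shifts in $N$.
\end{proof}

For a Young diagram $\lambda$, let $|\lambda|$ be its number of boxes and $H_\lambda$ the product of its hook lengths. The box $(i,j)$ in row $i$ and column $j$ has content $j-i$. Recall that $H_\lambda$ divides $|\lambda|!$ and that $\sum_{|\lambda|=d}H_\lambda^{-2}=1/d!$ \cite[Chapter~I]{M}. Define
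\begin{equation}\label{Z}
Z_N(t)=\sum_\lambda\frac{t^{|\lambda|}}{H_\lambda^2}\prod_{(i,j)\in\lambda}\frac1{N+j-i}=1+\frac tN+\frac{t^2}{2(N^2-1)}+\cdots.
\end{equation}

\begin{Theorem}\label{th:Z}
We have $q_N=\delta^2\ln Z_N$, and so $h=-2\delta\ln Z_N$. For $a\notin\ii\mathbb Z$ the function $Z_{\ii a}$ is entire, and
\[
u(\tau)=\frac14\frac{d}{d\tau}\left(\tau\frac{d}{d\tau}\ln Z_{\ii a}\left(-\frac{\ii b\tau^2}2\right)\right).
\]
\end{Theorem}

\begin{proof}
Let $\phi=\sum_{l\ge0}t^l/l!^3$. For a positive integer $N$ put $\Delta_N=\det(\delta^{i+j}\phi)_{0\le i,j<N}$. By the Cauchy--Binet formula,
\[
\Delta_N=\sum_{l_1>\dots>l_N\ge0}\ \prod_{i<j}(l_i-l_j)^2\prod_i\frac{t^{l_i}}{l_i!^3}.
\]
Put $l_i=\lambda_i+N-i$ and use the standard identities
\[
\frac{\prod_{i<j}(l_i-l_j)}{\prod_il_i!}=\frac1{H_\lambda},\qquad
\prod_il_i!=\prod_{i=0}^{N-1}i!\prod_{(i,j)\in\lambda}(N+j-i).
\]
They show that $\Delta_N$ equals $t^{N(N-1)/2}/\prod_{i<N}i!$ times the part of the sum~\eqref{Z} taken over diagrams with at most $N$ rows. Jacobi's determinant identity $\Delta_{N+1}\Delta_{N-1}=\Delta_N\delta^2\Delta_N-(\delta\Delta_N)^2$ now implies that the two sides of
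\begin{equation}\label{bilinear}
\delta^2\ln Z_N=\frac tN\,\frac{Z_{N+1}Z_{N-1}}{Z_N^2}
\end{equation}
have the same coefficient of $t^d$ for all integers $N>d+1$. These coefficients are rational in $N$, so equation~\eqref{bilinear} holds identically. Applying $\delta^2\ln$ to it, we see that $\delta^2\ln Z_N=t/N+O(t^2)$ solves equation~\eqref{toda}. By Lemma~\ref{lem:toda} it equals $q_N$.

For $N\in\mathbb C\setminus\mathbb Z$ the coefficient of $t^d$ in the sum~\eqref{Z} is at most $\operatorname{dist}(N,\mathbb Z)^{-d}/d!$ in modulus, so $Z_N$ is entire. Finally, $\tau u=q_N$ and $t=-\ii b\tau^2/2$.
\end{proof}

\begin{Remark}
This proves anew that the series~\eqref{taylor} converges and continues to a meromorphic function, without appeal to the Painlev\'e property.
\end{Remark}

\section{Poles and residues of the coefficients}\label{sec:poles}

Fix $k\ge1$. For $n\ge k$ write
\[
n+1=r(k+1)+s,\qquad r=n_k\ge1,\qquad 0\le s\le k,
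\]
and let $\gamma_k(n)$ be the value of $(c+k^2)^ry_n$ at $c=-k^2$. The pole has order exactly $n_k$ if and only if $\gamma_k(n)\ne0$.

Let $\mathcal A$ be the ring of series $\sum f_m(N)x^m$ in which each $f_m$ is a rational function with a pole of order at most $\lfloor m/(k+1)\rfloor$ at $N=k$. Let $\mathcal B=\mathbb C[x]/(x^{k+1})$, and define $\Pi\colon\mathcal A\to\mathcal B[[w]]$ by
\[
\Pi\Big(\sum f_mx^m\Big)=\sum_{j\ge0}\sum_{l=0}^k\Big((k^2-N^2)^jf_{j(k+1)+l}\Big)\Big|_{N=k}\,w^jx^l.
\]
This is a ring homomorphism. Indeed, if the remainders $l$ of two terms add up to more than $k$, their product has a pole of less than the permitted order and is sent to zero. The map $\Pi$ commutes with $\delta$ if we let $\delta$ act on $\mathcal B[[w]]$ as $(k+1)w\,\partial/\partial w+x\,\partial/\partial x$.

From now on $Z=Z_N(-Nx/2)$. A diagram with $j$ boxes of content $-k$ contains a rectangle with $j$ columns and $k+j$ rows, so it has at least $j(k+1)+j(j-1)$ boxes. Hence $Z\in\mathcal A$ and
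\begin{equation}\label{PiZ}
\Pi(Z)=\sum_{j\ge0}F_jw^j,\qquad F_j\in x^{j(j-1)}\mathcal B.
\end{equation}
Since $xy=-2\delta^2\ln Z$, we have
\begin{equation}\label{gammaE}
\gamma_k(n)=-2(n+1)^2\,[w^rx^s]E,\qquad E=\ln\big(\Pi(Z)/F_0\big).
\end{equation}

\begin{Proposition}\label{prop:res}
Let
\[
C_k=\frac{(-k)^{k-1}}{2^k(k+1)^2\,(k-1)!^3}.
\]
Then
\[
\gamma_k(n)=2r(k+1)^2C_k^r\quad\text{if }s=0,\qquad
\gamma_k(n)=\frac{4(k+1)(n+1)^2}{(k+2)^2}\,C_k^r\quad\text{if }s=1.
\]
\end{Proposition}

\begin{proof}
We have $F_0=1-x/2+O(x^2)$. The constant term of $F_1$ comes from the column $(1^{k+1})$ and equals
\[
\left(-\frac k2\right)^{k+1}\frac{-2k}{(k+1)!^2\,k!}=-C_k.
\]
The linear term comes from the diagrams $(1^{k+2})$ and $(2,1^k)$. Relative to the constant term they contribute $-t/(k+2)^2$ and $(k+1)t/(k+2)^2$, where $t=-kx/2$. Therefore
\begin{equation}\label{Omega}
\Omega:=-\frac{wF_1}{F_0}=C_kw\left(1+\frac{2(k+1)}{(k+2)^2}x+O(x^2)\right).
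\end{equation}
By~\eqref{PiZ}, $E=\ln(1-\Omega)+O(x^2)$. It remains to apply equation~\eqref{gammaE}.
\end{proof}

These formulae are Conjectures~5.7 and~5.9 of \cite{K}; Conjecture~5.8 is the generating function in $r$ of the second one.

For larger $s$ we need estimates that are uniform in $k$. In the rest of this section all constants, including the implied ones, are absolute. Put $z=x/k^2$, and represent the elements of $\mathcal B$ by polynomials in $z$ of degree at most $k$. The norm $\|\sum f_jz^j\|_\rho=\sum|f_j|\rho^j$ is submultiplicative on $\mathcal B$. Define $S$, $\mu$ and $\Phi_j$ by
\[
\Omega=C_kw\,\ee^{kS(z)},\quad S(0)=0,\qquad \mu=zS'(z),\qquad
\frac{\Pi(Z)}{F_0}=1-\Omega+\sum_{j\ge2}\Phi_j\Omega^j.
\]
The polynomial $\mu$ is real, and by equation~\eqref{Omega},
\begin{equation}\label{mu1}
\mu'(0)=\frac{2k(k+1)}{(k+2)^2}\ge\frac49.
\end{equation}

\begin{Lemma}\label{lem:uniform}
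There is an absolute constant $\rho_1>0$ such that $\|\mu\|_{\rho_1}\le1$ and $\sum_{j\ge2}3^j|\Phi_j(z)|=O(|z|^2)$ for $|z|\le\rho_1$.
\end{Lemma}

\begin{proof}
\emph{Step 1: the terms without poles.}
Let $c=-k^2$ and $n<k$, and put $p_n=\prod_{l=1}^n(k^2-l^2)$. The factors decrease, so $p_{i+j}\le p_ip_j$. Relation~\eqref{rec} gives
\[
p_n|y_n|\le3\sum_{i+j=n-1}p_i|y_i|\cdot p_j|y_j|,
\]
and comparison with the Catalan numbers yields $p_n|y_n|\le12^n$. Also, $p_n\ge k^n(k-1)\cdots(k-n)\ge(k^2/\ee)^n$. Thus $k^{2n}|y_n|\le(12\ee)^n$. Let $k^2U$ be the part of $\Pi(h)$ that does not involve $w$, and let
\[
V=\delta U=\sum_{n<k}k^{2n}y_nz^{n+1}.
\]
Then $\|U\|_\rho\le\|V\|_\rho\le2\rho$ for $\rho\le1/(24\ee)$.

\emph{Step 2: the equation for $E$.}
Multiplied by $x$, equation~\eqref{quad} reads
\[
\big((\delta-1)^2+c\big)\delta h-cx=3(\delta h)^2-2h\,\delta h.
\]
Put $\partial=\delta/k$, apply $\Pi$, substitute $\Pi(h)=k^2U-2k\,\partial E$, and subtract the terms free of $w$. We obtain
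\begin{equation}\label{Eeq}
\Big(L(\partial)-(6V-2U)\partial^2+\frac2kV\partial\Big)E=-6(\partial^2E)^2+\frac4k\,\partial E\,\partial^2E,
\end{equation}
where
\[
L(X)=L_1(X)(X-\Lambda),\qquad L_1(X)=X^2\Big(X+1-\frac1k\Big),\qquad \Lambda=1+\frac1k.
\]
Write $E=\sum_{j\ge1}E_j\Omega^j$ with $E_j\in\mathcal B$, so that $E_1=-1$. For $f\in\mathcal B$ we have
\[
\partial(f\Omega^j)=(\partial_jf)\,\Omega^j,\qquad \partial_j=j\Lambda+\vartheta+j\mu,\qquad \vartheta=\frac zk\frac{d}{dz}.
\]
The uniformity in $k$ comes from the fact that $\vartheta$ acts diagonally on the monomials of $\mathcal B$, with eigenvalues in $[0,1]$.

\emph{Step 3: the coefficient of $\Omega$.}
Since $(\partial_1-\Lambda)1=\mu$, equation~\eqref{Eeq} gives
\[
L_1(\partial_1)\mu=(6V-2U)\,\partial_1^21-\frac2kV\,\partial_11.
\]
The diagonal operator $L_1(\Lambda+\vartheta)$ has eigenvalues at least $2$. Hence, as long as $\|\mu\|_\rho\le1$,
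\[
2\|\mu\|_\rho\le M\|\mu\|_\rho^2+M\rho
\]
with a constant $M\ge1$. So $\|\mu\|_\rho\le1/M$ implies $\|\mu\|_\rho\le M\rho$. The function $\rho\mapsto\|\mu\|_\rho$ is continuous and vanishes at $0$. It follows that $\|\mu\|_\rho\le M\rho$ for all $\rho<\min(M^{-2},1/(24\ee))$.

\emph{Step 4: the coefficient of $\Omega^j$, $j\ge2$.}
The diagonal operator $L(j\Lambda+\vartheta)$ has eigenvalues at least $j^2(j^2-1)\ge3j^4/4$. The operator acting on $E_j$ in equation~\eqref{Eeq} differs from it by an operator of norm $O(j^4\rho)$. For a sufficiently small absolute $\rho=\rho_0$ it therefore has an inverse of norm at most $2j^{-4}$. Since $\|\partial_i\|=O(i)$, we get
\[
\|E_j\|_{\rho_0}\le M_1\sum_{0<i<j}\|E_i\|_{\rho_0}\|E_{j-i}\|_{\rho_0}
\]
with a constant $M_1\ge1$. Thus $\|E_j\|_{\rho_0}\le(4M_1)^j$, and exponentiation gives $\|\Phi_j\|_{\rho_0}\le(8M_1)^j$. By~\eqref{PiZ}, $\Phi_j$ is divisible by $z^{j(j-1)}$, so
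\[
|\Phi_j(z)|\le(8M_1)^j(|z|/\rho_0)^{j(j-1)},\qquad |z|\le\rho_0.
\]
Any sufficiently small $\rho_1$ now has the required properties.
\end{proof}

\begin{Theorem}\label{th:exact}
There is an absolute constant $\varepsilon>0$ such that $\gamma_k(n)/C_k^r>0$ whenever $s\le\varepsilon rk$. In particular, if $n_k\ge1/\varepsilon$, then $u_{2n}(a)$ has a pole of order exactly $n_k$ at $a^2=-k^2$. The greatest common factor of $P_n$ and $D_n$ in $\mathbb Q[c]$ has degree at most $n/\varepsilon$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:res} we may assume $s\ge1$. Regard $\Phi=1-\Omega+\sum_{j\ge2}\Phi_j(z)\Omega^j$ as a polynomial in two independent complex variables, and put $\psi(z)=-r[\Omega^r]\ln\Phi$. Then $\psi\equiv-rE_r$ modulo $z^{k+1}$. By equation~\eqref{gammaE}, $\gamma_k(n)/C_k^r$ is a positive multiple of $[z^s]\ee^{rkS}\psi$.

For small $|z|$, Lemma~\ref{lem:uniform} and Rouch\'e's theorem show that $\Phi$ has exactly one zero in $|\Omega|\le2$, namely $\Omega_0=1+O(|z|^2)$. On the circle $|\Omega|=2$ we have $\Phi_\Omega/\Phi=1/(\Omega-1)+O(|z|^2)$, and the integral of $\Omega^{-r}/(\Omega-1)$ over this circle vanishes. The residue theorem applied to $\Omega^{-r}\Phi_\Omega/\Phi$ gives
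\begin{equation}\label{psi}
\psi(z)=\Omega_0^{-r}+O(2^{-r}|z|^2).
\end{equation}

Put $\eta=s/(rk)\le\varepsilon$. By inequality~\eqref{mu1} and Lemma~\ref{lem:uniform}, if $\varepsilon$ is small there is $z_0>0$ with $\mu(z_0)=\eta$ and $z_0=O(\eta)$. Since $r\eta\le1$, equation~\eqref{psi} gives $\psi=1+O(\eta)$ on the circle $|z|=z_0$. Writing $\mu=\sum\mu_jz^j$, we have for $|\varphi|\le\pi$
\begin{align*}
rk\big(S(z_0\ee^{\ii\varphi})-S(z_0)\big)-\ii s\varphi
&=rk\sum_j\mu_jz_0^j\,\frac{\ee^{\ii j\varphi}-1-\ii j\varphi}{j}\\
&=s(\ee^{\ii\varphi}-1-\ii\varphi)+O(s\eta\varphi^2),
\end{align*}
because $rk\sum_{j\ge2}j|\mu_j|z_0^j=O(rkz_0^2)=O(s\eta)$. As $\cos\varphi-1\le-2\varphi^2/\pi^2$, Cauchy's formula yields
\begin{align*}
z_0^s\ee^{-rkS(z_0)}\,[z^s]\ee^{rkS}\psi
&=\frac1{2\pi}\int_{-\pi}^{\pi}\ee^{s(\ee^{\ii\varphi}-1-\ii\varphi)}d\varphi
+O\left(\eta\int_{-\pi}^\pi(1+s\varphi^2)\ee^{-s\varphi^2/\pi^2}d\varphi\right)\\
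&=\frac{s^s\ee^{-s}}{s!}+O\left(\frac{\eta}{\sqrt s}\right).
\end{align*}
The main term is at least $1/(\ee\sqrt s)$, so this real number is positive when $\varepsilon$ is small enough.

If $r\ge1/\varepsilon$, then $s\le k\le\varepsilon rk$. Hence a factor $c+k^2$ of $D_n$ can cancel only when $n_k<1/\varepsilon$, which gives the bound on the degree.
\end{proof}

\section{Divisibility of the polynomials $P_n$}\label{sec:gcd}

Let $v_p$ be the $p$-adic valuation. We extend it to $\mathbb Q(c)$ as the Gauss valuation: the value of a polynomial is the least value of its coefficients. Since $D_n$ is monic,
\begin{equation}\label{vp}
v_p(d_n)=v_p(y_n)=v_p(n+1)+v_p(h_{n+1}).
\end{equation}
Lemma~\ref{lem:quad} shows that $v_p(2h_m)\ge0$ for all $p$ and $m$. We treat the cases $p\ge5$, $p=3$ and $p=2$ separately.

\subsection{$p\ge5$}

\begin{Proposition}\label{prop:5}
If $p\ge5$, then $v_p(d_n)=v_p(n+1)$.
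\end{Proposition}

\begin{proof}
We first show that, in a diagram $\lambda$ with at least two boxes, at most half of the contents are divisible by $p$. Send a box $(i,j)$ with $p\mid j-i$ to $(i,j-1)$ if $j>1$, and to $(i-1,1)$ if $j=1<i$. Images of the first kind have content $\equiv-1$. Images of the second kind lie in the first column and have content $\equiv1$. Send $(1,1)$ to $(1,2)$ if this box is in $\lambda$; otherwise $\lambda$ is a column, and we send $(1,1)$ to $(2,1)$. This is an injection into the boxes whose content is prime to $p$.

For $0\le\theta\le1$ define a valuation on $\mathbb Q(N)$ by
\[
v^\theta\Big(\sum a_iN^i\Big)=\min_i\big(v_p(a_i)+i\theta\big),
\]
so that $v^0=v_p$ on $\mathbb Q(c)$. For an integer $l$, the value $v^\theta(N+l)$ is $\theta$ if $p\mid l$ and $0$ otherwise. If $|\lambda|=d\ge2$, then $v_p(H_\lambda)\le v_p(d!)\le(d-1)/4$. Substituting $t=-Nx/2$ into the sum~\eqref{Z}, we find
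\[
v^\theta\big([x^d]Z\big)\ge\frac{\theta d}2-\frac{d-1}2,\qquad d\ge2.
\]
Let $m=n+1$ and $1-1/m<\theta\le1$. The last bound is positive for $2\le d\le m$. So $Z\equiv1-x/2$ modulo $x^{m+1}$ and the maximal ideal of $v^\theta$. From $h=-2\delta Z/Z$ we get $h_m\equiv2^{1-m}$, and hence $v^\theta(h_m)=0$.

On $[0,1]$ the function $\theta\mapsto v^\theta(P_n)$ is a minimum of affine functions, while $\theta\mapsto v^\theta(D_n)$ is linear. Therefore $\theta\mapsto v^\theta(h_m)$ is concave. It vanishes on an interval, so it is nowhere positive. In particular $v_p(h_m)\le0$. Since also $v_p(h_m)\ge0$, equation~\eqref{vp} completes the proof.
\end{proof}

\subsection{$p=3$}

\begin{Proposition}\label{prop:3}
We have $v_3(d_n)=n-v_3\big((2n+1)!\big)$.
\end{Proposition}

\begin{proof}
Since $v_3((3n)!/n!)=n$, the leading coefficient~\eqref{fuss} of $P_n$ has exactly this valuation. It remains to show that $\sigma_n=(2n+1)!\,y_n/3^n$ belongs to the valuation ring $\mathcal O\subset\mathbb Q(c)$ of $v_3$.

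Put
\[
Y(T)=T\,y(T^2/3)=\sum_{n\ge0}\sigma_n\frac{T^{2n+1}}{(2n+1)!}.
\]
Equation~\eqref{garnier} turns into
\begin{equation}\label{Yeq}
c(Y-T)+\frac14\big(YY'+TYY''-T(Y')^2\big)-\frac{Y^3}3=0.
\end{equation}
Let $\Gamma$ be the ring of Hurwitz series $\sum a_jT^j/j!$ with $a_j\in\mathcal O$. It is closed under differentiation and integration. If $W\in\Gamma$ and $W(0)=0$, then $W^3/3=\int_0^TW^2W'\,dT\in\Gamma$. Thus the left-hand side of equation~\eqref{Yeq}, evaluated at such a $W$, lies in $\Gamma$.

We have $\sigma_0=1$. Suppose that $\sigma_0,\dots,\sigma_{n-1}\in\mathcal O$, and let $W$ be the sum of the first $n$ terms of $Y$. Passing from $W$ to $Y$ changes the coefficient of $T^{2n+1}/(2n+1)!$ on the left of equation~\eqref{Yeq} by $(c+n^2)\sigma_n$. Hence $(c+n^2)\sigma_n\in\mathcal O$. As $c+n^2$ is a unit of $\mathcal O$, the induction is complete.
\end{proof}

\subsection{$p=2$}

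We shall see that $y$ is algebraic modulo $2$. Its coefficients can then be studied by separating even and odd parts, as in Christol's theorem \cite{C}. In $\mathbb F_2[\kappa][[\omega]]$ put
\[
A=1+\kappa\omega^2,\qquad B=A+\omega,\qquad
I_j=\frac{A^{2j}}{B^{3j+1}},\qquad J_j=\frac{A^{2j+1}}{B^{3j+2}},\qquad K_j=\frac{A^{2j+1}}{B^{3j+3}}.
\]

\begin{Lemma}\label{lem:binary}
For every $j\ge1$ the polynomials $[\omega^j]J_j$ and $[\omega^{j-1}]AI_j$ are nonzero.
\end{Lemma}

\begin{proof}
For any $F\in\mathbb F_2[\kappa][[\omega]]$,
\begin{equation}\label{rule}
[\omega^{2l}]AF^2=\big([\omega^l]F\big)^2+\kappa\big([\omega^{l-1}]F\big)^2.
\end{equation}
The first term is even in $\kappa$ and the second is odd, so the sum vanishes only if both terms do. From the definitions,
\begin{align*}
I_{2j}&=(A+\omega)I_j^2,& J_{2j}&=AI_j^2,& K_{2j}&=(1+\omega/A)J_j^2,\\
I_{2j+1}&=J_j^2,& J_{2j+1}&=(A^2+\omega A)K_j^2,& K_{2j+1}&=AK_j^2.
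\end{align*}
We prove three statements by simultaneous induction:
\begin{enumerate}
\item[(i)] $[\omega^{j-1}]I_j\ne0$ for $j\ge1$;
\item[(ii)] $[\omega^j]J_j\ne0$ for $j\ge0$;
\item[(iii)] $[\omega^j]K_j$ and $[\omega^{j-1}]K_j$ are not both zero for $j\ge0$.
\end{enumerate}
Statements (ii) and (iii) hold for $j=0$. Since $A$ and all squares are even in $\omega$, for the index $2j\ge2$ we have
\[
[\omega^{2j-1}]I_{2j}=\big([\omega^{j-1}]I_j\big)^2,\qquad
[\omega^{2j}]J_{2j}=[\omega^{2j}]AI_j^2,\qquad
[\omega^{2j}]K_{2j}=\big([\omega^j]J_j\big)^2,
\]
and for the index $2j+1\ge1$ we have
\[
[\omega^{2j}]I_{2j+1}=\big([\omega^j]J_j\big)^2,\qquad
[\omega^{2j+1}]J_{2j+1}=[\omega^{2j}]K_{2j+1}=[\omega^{2j}]AK_j^2.
\]
All these are nonzero by equation~\eqref{rule} and the statements for the index $j$. This proves (i)--(iii). Finally,
\[
[\omega^{2j-1}]AI_{2j}=[\omega^{2j-2}]AI_j^2,\qquad [\omega^{2j}]AI_{2j+1}=[\omega^{2j}]AJ_j^2,
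\]
and these are nonzero by (i), (ii) and equation~\eqref{rule}.
\end{proof}

\begin{Proposition}\label{prop:2}
If $n$ is even, then $v_2(d_n)=0$. If $n$ is odd, then $v_2(d_n)=v_2(n+1)-1$.
\end{Proposition}

\begin{proof}
Reduce the series $y$ and $g=2h$ from $R[[x]]$ to $\mathbb F_2(c)[[x]]$. Let $y_+$ and $y_-$ be the even and odd parts of $y$. By equation~\eqref{vp}, we must show that $[x^{2j}]y_+\ne0$ and $[x^{2j}]g\ne0$ for all $j\ge1$.

In characteristic $2$ we have $\delta y=\delta^2y=y_-$. Also $\delta g=0$, so $g$ is even. Put $f=xy_-\ne0$. The even and odd parts of equation~\eqref{quad} and the even part of equation~\eqref{garnier} give
\[
y_+=\frac c{g+c},\qquad x^2y^2=(g+c+1)f,\qquad fy^2=gy_+.
\]
Together with $x^2y^2=x^2y_+^2+f^2$, they imply
\begin{equation}\label{two}
x^2gy_+=(g+c+1)f^2,\qquad x^2y_+^2=(g+c+1+f)f.
\end{equation}
Dividing one equation by the other, we get $g(g+c)(g+c+1+f)=c(g+c+1)f$. Put $\kappa=c^2+c$ and $g=\kappa\omega$. Then $(g+c)(g+c+1)=\kappa B$ and $g^2+\kappa=\kappa A$, so $f=\kappa\omega B/A$. The first equation in~\eqref{two} and the formula for $y_+$ become
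\[
\zeta:=\frac{cx^2}{\kappa^2}=\frac{\omega B^3}{A^2},\qquad y_+=\frac{1+c\omega}{B}.
\]
We have $d\zeta/\zeta=A\,d\omega/(\omega B)$. The residue of a formal differential does not depend on the local parameter, in any characteristic. So $[\zeta^j]F=[\omega^j]FAI_j$ for every power series $F$. In particular,
\[
[\zeta^j]g=\kappa\,[\omega^{j-1}]AI_j,\qquad [\zeta^j]y_+=[\omega^j]J_j+c\,[\omega^{j-1}]J_j.
\]
Both are nonzero by Lemma~\ref{lem:binary}, because $1$ and $c$ are linearly independent over $\mathbb F_2[\kappa]$.
\end{proof}

The three propositions combine into the following result.

\begin{Theorem}\label{th:gcd}
For every $n\ge1$ the greatest common divisor of the coefficients of $P_n$ is given by formula~\eqref{gcd}.
\end{Theorem}

\begin{proof}
Propositions~\ref{prop:5} and~\ref{prop:2} account for all primes other than $3$. By Proposition~\ref{prop:3} and Legendre's formula,
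\[
v_3(d_n)-v_3(n+1)=n-v_3\big((2n+2)!\big)=n-\frac{2n+2-s_3(2n+2)}2=z_n.\qedhere
\]
\end{proof}

\section{The sequence $z_n$}\label{sec:fence}

A positive even number has a positive even ternary digit sum, so $z_n$ is a nonnegative integer. As in \cite{K}, put $b_k=(3^{k+1}-3)/2$. The next statement contains Conjectures~6.2, 6.3, 6.4 and~6.6 of \cite{K}.

\begin{Corollary}
Let $n,k\ge1$.
\begin{enumerate}
\item We have $z_n=0$ if and only if $n=(3^i+3^j)/2-1$ with $0\le j\le i$.
\item We have $z_{b_k}=k$, and $z_n<k$ for $n<b_k$.
\item The solutions of $z_n=k$ with $n<b_{k+1}$ are the $(k+2)(k+3)/2$ numbers $b_{k+1}-(3^i+3^j)/2$, $0\le j\le i\le k+1$.
\item The area of the $k$th connected part of the fence is $\sum_{b_{k-1}<n\le b_k}z_n=\big((2k-1)3^k+1\big)/4$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The numbers with digit sum $2$ are the numbers $3^i+3^j$. The least number with digit sum at least $2k+2$ is $3^{k+1}-1=2b_k+2$. The numbers below $3^{k+2}$ with digit sum $2k+2$ are the numbers $3^{k+2}-1-3^i-3^j$. This proves the first three statements.

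Over the range $0\le l<3^k$ the sum of $s_3(l)$ is $k3^k$, and the sum of $(-1)^ls_3(l)$ is $k$. So the sum of $s_3(l)$ over the even $l$ in this range is $k(3^k+1)/2$. In the fourth statement $2n+2$ runs over the $3^k$ even numbers between $3^k$ and $3^{k+1}$. The required sum is therefore
\[
\frac{(k+1)(3^{k+1}+1)-k(3^k+1)}4-3^k=\frac{(2k-1)3^k+1}4.\qedhere
\]
\end{proof}

\begin{Remark}
Since $z_n=n-v_3((2n+2)!)$, the whole graph is generated by the rule
\[
z_1=0,\qquad z_n=z_{n-1}+1-v_3\big((n+1)(2n+1)\big).
\]
According to Conjectures~6.5 and~6.9 of \cite{K}, the graph falls by more than $3$ only when it lands on the horizontal axis. This is false. In base $3$ we have $1214=1122222$ and $1216=1200001$, so $z_{606}=5$ and $z_{607}=1$.
\end{Remark}

\end{document}
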